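# The bias is a slope: an elementary proof of the Stucky–van de Geer theorem on confidence regions for structured sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stucky and van de Geer showed that a normalized de-sparsified estimator of a group of regression coefficients has a standard Gaussian error, up to a remainder controlled by a structured sparsity norm. The known proofs use the Karush–Kuhn–Tucker (KKT) conditions of a nonsmooth matrix optimization problem. We give a short proof from the definitions, with the same constants. Each coordinate of the remainder is the derivative of a sum of Euclidean lengths in one real variable, and minimality bounds that derivative directly. The proof needs no subdifferentials, dual norms or matrix differentiation.

## 1. The theorem

Let $Y=X\beta^0+\varepsilon$, where $X$ is a fixed $n\times p$ matrix and $\varepsilon\sim N(0,\sigma_0^2I_n)$. Fix $J\subset\{1,\dots,p\}$ with $m=|J|\ge1$. We write $x_S$ both for a subvector and for its extension by zeros. The Euclidean norm is $|\cdot|$, and $\|A\|_{\rm nuc}=\operatorname{tr}\big((A^TA)^{1/2}\big)$.

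**The estimator.** Let $P$ be a seminorm on $\mathbb R^{J^c}$ and let $\tau>0$. Fix a minimizer $\hat B$ of
$$F(B)=\|X_J-X_{J^c}B\|_{\rm nuc}+\tau\sum_{j=1}^m P(Be_j).$$
Put
$$R=X_J-X_{J^c}\hat B,\qquad \hat\Sigma=R^TR/n,\qquad T=R^TX_J/n,\qquad M=\sqrt n\,\hat\Sigma^{-1/2}T.$$
For any initial estimator $\hat\beta$, define
$$\hat b_J=\hat\beta_J+T^{-1}R^T(Y-X\hat\beta)/n .$$
As in [1], these formulas presuppose that $\hat\Sigma$ and $T$ are invertible.

**The penalties.** Let $\Omega$ be a norm on $\mathbb R^p$. A set $S$ is *allowed* if there is a norm $\Omega^{S^c}$ such that
$$\Upsilon_S(x):=\Omega(x_S)+\Omega^{S^c}(x_{S^c})\le\Omega(x)\quad\text{for all }x.$$
Fix one such norm for each allowed $S$. Let $C_S\ge1$ satisfy $\Omega(x_{S^c})\le C_S\,\Omega^{S^c}(x_{S^c})$ for all $x$. Such a constant exists by equivalence of norms.

Let $\mathcal S$ be a nonempty family of allowed sets, for instance all of them. Define
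$$K=\operatorname{conv}\{x,\ x_J-x_{J^c}\ :\ \Upsilon_S(x)\le1\text{ for some }S\in\mathcal S\},\qquad g(x)=\inf\{a>0:x\in aK\}.$$
The set $K$ is a symmetric convex neighbourhood of $0$. So $g$ is finite and absolutely homogeneous, and it is subadditive because $aK+bK=(a+b)K$. Thus $g$ is an admissible choice of $P$.

**Theorem 1.** *Let $d=\hat\beta-\beta^0$. Then*
$$M(\hat b_J-\beta_J^0)/\sigma_0=W+\mathrm{rem},\qquad W\sim N(0,I_m),$$
*and the following bounds hold for every realization of the noise.*

*(a) For every seminorm $P$,*
$$\|\mathrm{rem}\|_\infty\le\tau P(d_{J^c})/\sigma_0 .$$

*(b) If $P=g$, then for every $S\in\mathcal S$,*
$$\|\mathrm{rem}\|_\infty\le\tau g(d_{J^c})/\sigma_0\le\tau\,\Upsilon_S(d)/\sigma_0 .$$

*(c) If $P=\Omega$ and $J$ or $J^c$ is allowed, then for every allowed $S$,*
$$\|\mathrm{rem}\|_\infty\le2\tau C_S\,\Upsilon_S(d)/\sigma_0 .$$

Part (b) is the main theorem of [1], Theorem 1 there, and part (c) is its Theorem 2. The bounds hold for all $S$ simultaneously, so they apply to the oracle set $S_\star$ of [1], even though it is random.

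*Normalization.* The objective in [1] is printed with $\tau=\lambda_J$, while its KKT conditions correspond to $\tau=\sqrt n\,\lambda_J$, as in [2]. The second reading gives exactly the bounds stated in [1], where $\lambda_J$ is written $\lambda$. The first gives bounds smaller by the factor $\sqrt n$, so both readings are covered. We have restored the factor $\sigma_0$ omitted from the statement of Theorem 2 in [1].

## 2. Previous proofs and what is new

De-sparsification goes back to Zhang and Zhang [7] and van de Geer, Bühlmann, Ritov and Dezeure [8]. Part (a), for norms, is due to van de Geer and Stucky [2, Theorem 1 and Section 6]. Parts (b) and (c), and the gauge $g$, are due to Stucky and van de Geer [1]. I know of two proofs of the bound in (a).

* In [2, Lemma 1], minimization of $F$ is recast as a joint minimization over $B$ and a positive definite matrix, and KKT conditions are derived. This reformulation also appears in the later studies [5, 6].
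* In [1], the KKT conditions are obtained from the subdifferential calculus of matrix norms, following Watson [4].

Both proofs differentiate a matrix loss and use nonsmooth optimality conditions to produce a subgradient matrix of the penalty. They then identify the dual norm of the penalty and apply the dual norm inequality. To reach (b), [1] also uses a lemma on the properties of $g$. These proofs are short once the KKT conditions are granted, because those conditions contain the analytic work.

**What is new is a proof that does not pass through the KKT conditions.** We add a multiple of the estimation error to one column of $\hat B$, and bound the loss using the eigenvectors of the *unperturbed* problem. This leaves a function of one real variable.

The tools are the spectral theorem, the Cauchy–Schwarz inequality, and
$$\frac{d}{dt}\Big|_{t=0}|x+ty|=\frac{x^Ty}{|x|}\qquad(x\ne0).\tag{1}$$
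We use neither the differentiability nor the convexity of the nuclear norm.

Step 1 below is the algebra of [1, 2] in shorter notation. Inequality (3) is standard. So is the idea of testing a minimizer along a line, which is used for least squares in [3].

Section 3 is the whole proof. Section 4 extends the argument to singular $\hat\Sigma$ and inexact minimizers, which [1, 2] do not treat. The appendix derives the $\chi^2$ corollary of [1].

## 3. Proof of Theorem 1

**Step 1: the remainder.** Put
$$H=(R^TR)^{1/2},\qquad Q=RH^{-1},\qquad v=d_{J^c},\qquad u=X_{J^c}v.$$
Then $Q^TQ=I_m$, $M=Q^TX_J$ and $MT^{-1}R^T/n=Q^T$. Hence
$$M(\hat b_J-\beta_J^0)=Q^TX_Jd_J+Q^T(\varepsilon-Xd)=Q^T\varepsilon-Q^Tu.\tag{2}$$
Since $Q$ is not random, $W=Q^T\varepsilon/\sigma_0$ is standard Gaussian. The remainder is $\mathrm{rem}=-Q^Tu/\sigma_0$.

**Step 2: each coordinate of the remainder is a slope.** Fix $j$, and add $tv$ to the $j$-th column of $\hat B$. The penalty term of $F$ rises by at most $\tau|t|P(v)$, and the residual becomes $R_t=R-tue_j^T$.

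Let $w_1,\dots,w_m$ be an orthonormal eigenbasis of $H$, with eigenvalues $s_k>0$. With $H_t=(R_t^TR_t)^{1/2}$, Cauchy–Schwarz gives
$$\|R_t\|_{\rm nuc}=\sum_k w_k^TH_tw_k\le\sum_k|H_tw_k|=\sum_k|R_tw_k|=:\varphi(t).\tag{3}$$
Equality holds at $t=0$, where both sides are $\sum_k s_k$. Since $\hat B$ minimizes $F$, it follows that
$$\varphi(0)\le\varphi(t)+\tau|t|P(v)\qquad\text{for all }t\in\mathbb R.\tag{4}$$
The vector $Rw_k=s_kQw_k$ is a positive multiple of the unit vector $Qw_k$. So (1) gives
$$\varphi'(0)=-\sum_k(u^TQw_k)(w_k^Te_j)=-u^TQe_j=\sigma_0\,\mathrm{rem}_j .$$
Dividing (4) by $|t|$ and letting $t\to0$ from each side gives $|\varphi'(0)|\le\tau P(v)$. This proves (a).

**Step 3: the two penalties.** If $S\in\mathcal S$ and $\Upsilon_S(x)\le1$, then $K$ contains $x$ and the reflection $-x_J+x_{J^c}$ of $-x$. It therefore contains their midpoint $x_{J^c}$. By homogeneity, $g(d_{J^c})\le\Upsilon_S(d)$, and (b) follows from (a).

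If $J$ is allowed, then $\Omega(d_{J^c})\le\Omega(d)+\Omega(d_J)\le2\Omega(d)$. If $J^c$ is allowed, then $\Omega(d_{J^c})\le\Omega(d)$. In both cases (c) follows from (a) and
$$\Omega(d)\le\Omega(d_S)+\Omega(d_{S^c})\le C_S\Upsilon_S(d).\qquad\blacksquare$$

## 4. By-products of the argument

**The constant in (a) is attained.** Suppose that $v=\hat Be_j$. For $|t|<1$ the penalty term changes by exactly $\tau tP(v)$. Thus $\varphi(t)+\tau tP(v)$ has a local minimum at $0$, and $\sigma_0\,\mathrm{rem}_j=-\tau P(v)$.

**Singular residuals and inexact minimizers.** Rank-deficient residuals are a recognized difficulty for the nuclear norm loss [6]. The left side of (2) equals
$$V:=Q^T(Y-X_J\beta^0_J-X_{J^c}\hat\beta_{J^c}).$$
This expression makes sense without any invertibility assumption if we set $Q=RH^+$, where $H^+$ is the pseudoinverse.

**Proposition 2.** *Let $\hat B$ be a nonrandom matrix with $F(\hat B)\le\inf F+\eta$, and let its residual $R$ have rank $r$. Then $V=Q^T\varepsilon+\Delta$, where $|Q^T\varepsilon|^2/\sigma_0^2\sim\chi^2_r$ and, for every $a$ in the range of $H$,*
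$$|a^T\Delta|\le\tau\|a\|_1P(v)+|u|\sqrt{2\eta\,a^TH^+a}.$$
*In particular, if $\eta=0$, then $|\Delta|\le\sqrt m\,\tau P(v)$.*

*Proof.* We have $\Delta=-Q^Tu$. The matrix $Q^TQ$ is an orthogonal projection of rank $r$, which gives the distribution.

Repeat Step 2 with $a$ in place of $e_j$, that is, with the perturbation $\hat B+tva^T$. Inequality (4) becomes
$$\varphi(0)\le\varphi(t)+\tau|t|\,\|a\|_1P(v)+\eta .$$
The terms of $\varphi$ with $s_k=0$ vanish identically, because $Rw_k=0$ and $a^Tw_k=0$. To the other terms apply $|y|\le(|y|^2+s_k^2)/(2s_k)$ with $y=R_tw_k$. Summing gives
$$\varphi(t)\le\varphi(0)+t\,a^T\Delta+\tfrac12t^2|u|^2a^TH^+a .$$
Choose the sign of $t\neq0$ so that $t\,a^T\Delta\le0$. Then
$$|a^T\Delta|\le\tau\|a\|_1P(v)+\eta/|t|+\tfrac12|t|\,|u|^2a^TH^+a ,$$
and we take the infimum over $|t|>0$. For the last claim take $a=\Delta$, which lies in the range of $H$, and use $\|\Delta\|_1\le\sqrt m\,|\Delta|$. ∎

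Thus the Euclidean bound implied by (a) remains true for singular $\hat\Sigma$. The sup-norm bound itself can fail. Take $n=m=2$, $p=3$, $\tau=1$, $P=|\cdot|$, and
$$X_J=ww^T,\qquad w=(4/5,\,3/5)^T,\qquad X_{J^c}=(1,1)^T.$$
The nuclear norm dominates the trace, so for $B=(b_1,b_2)$,
$$F(B)\ge1-b_1-b_2+|b_1|+|b_2|\ge1=F(0).$$
For the minimizer $\hat B=0$ we get $Q=ww^T$ and $\|\Delta\|_\infty=\frac{28}{25}\tau P(v)$.

## Appendix: the $\chi^2$ pivot

The paper [1] combines Theorem 1 with an oracle inequality to obtain an asymptotic pivot. We include this deduction so that it too is independent of the lemmas of [1]. The argument is van de Geer's [3, Theorem 4.1], in the form stated in the appendix of [1], and no novelty is claimed for it.

Write $\langle y,z\rangle_n=y^Tz/n$ and $\|y\|_n^2=\langle y,y\rangle_n$. With the normalization of [3], let $\hat\beta$ minimize $\|Y-X\beta\|_n^2+2\mu\,\Omega(\beta)$, where $\mu>0$. Let $S$ be allowed, $0<\delta<1$ and $0\le c<1$, and put
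$$\kappa=(1+\delta)(1+c),\qquad L=\frac{\kappa}{(1-\delta)(1-c)}.$$
Assume the usual noise and compatibility conditions:

1. $\langle\varepsilon,Xx\rangle_n\le c\mu\,\Upsilon_S(x)$ for all $x$.
2. For a finite $\Gamma$, we have $\Omega(x_S)\le\Gamma\|Xx\|_n$ whenever $\Omega^{S^c}(x_{S^c})\le L\,\Omega(x_S)$.

The least such $\Gamma^2$ is the effective sparsity of [3].

**Lemma 3.** *For every $\beta\in\mathbb R^p$,*
$$\Upsilon_S(d)\le\zeta:=\Upsilon_S(\beta-\beta^0)+\frac{\mu^2\kappa^2\Gamma^2+\|X(\beta-\beta^0)\|_n^2+4\mu\,\Omega(\beta_{S^c})}{2\delta(1-c)\mu}.$$

*Proof.* Put $h=\hat\beta-\beta$, $a=\Omega(h_S)$ and $b=\Omega^{S^c}(h_{S^c})$. Compare $\hat\beta$ with $\hat\beta-th$, use the convexity of $\Omega$, and let $t\downarrow0$. This gives
$$\langle Xd,Xh\rangle_n\le\langle\varepsilon,Xh\rangle_n+\mu\big(\Omega(\beta)-\Omega(\hat\beta)\big).$$
The noise term is at most $c\mu(a+b)$. Since $S$ is allowed,
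$$\Omega(\hat\beta)\ge\Upsilon_S(\hat\beta)\ge\Omega(\beta_S)-a+b-\Omega(\beta_{S^c})\ge\Omega(\beta)-a+b-2\Omega(\beta_{S^c}).$$
Also $2\langle Xd,Xh\rangle_n\ge\|Xh\|_n^2-\|X(\beta-\beta^0)\|_n^2$, because $d-h=\beta-\beta^0$. Combining these bounds with $1+c+\delta(1-c)\le\kappa$, we obtain
$$2\delta(1-c)\mu(a+b)\le\|X(\beta-\beta^0)\|_n^2+4\mu\,\Omega(\beta_{S^c})+\big\{2\mu\kappa(a-b/L)-\|Xh\|_n^2\big\}.$$
If $b>La$, the term in braces is negative. Otherwise it is at most
$$2\mu\kappa\Gamma\|Xh\|_n-\|Xh\|_n^2\le\mu^2\kappa^2\Gamma^2.$$
Finally, $\Upsilon_S(d)\le a+b+\Upsilon_S(\beta-\beta^0)$. ∎

**Corollary 4.** *Consider a sequence of problems as in Theorem 1(b), with $S\in\mathcal S$. Suppose that conditions 1 and 2 hold with probability tending to one, and that $\tau\zeta/\sigma_0\to0$ and $\hat\sigma/\sigma_0\to1$ in probability. Then*
$$|M(\hat b_J-\beta_J^0)|^2/\hat\sigma^2=|W|^2\big(1+o_{\mathbb P}(1)\big),\qquad|W|^2\sim\chi^2_m .$$
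*The same holds in the setting of Theorem 1(c) if $C_S\tau\zeta/\sigma_0\to0$ in probability.*

*Proof.* Theorem 1 and Lemma 3 give $\|\mathrm{rem}\|_\infty=o_{\mathbb P}(1)$. The variable $\sqrt m/|W|$ is bounded in probability uniformly in $m$: it is almost surely finite for each $m$, and it tends to $1$ in probability as $m\to\infty$. Hence
$$|\mathrm{rem}|/|W|\le\|\mathrm{rem}\|_\infty\sqrt m/|W|=o_{\mathbb P}(1),$$
and the triangle inequality finishes the proof. ∎
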